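\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Crit}{Crit}
\newcommand{\A}{\mathbb A}
\newcommand{\kk}{K}
\numberwithin{equation}{section}
\title{Dimensions of permanental varieties by coordinate sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xie proved that, outside characteristic two, the $a\times b$ matrices
whose $h\times h$ permanents all vanish form a variety of dimension
$\max(a,b)(h-1)$, provided $1\leq h\leq\min(a,b)$ and $h<\max(a,b)$.
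We give a short proof of this theorem. It consists of setting matrix
entries equal to zero on an irreducible component and counting the
equations with Krull's principal ideal theorem. The only identity
needed is a relation among three permanents, each expanded into two
terms. No highest-degree comparison or estimate of fibers is involved.
We also show that Xie's second theorem, the reducedness of the ideal of
maximal permanents of a generic $k\times(k+1)$ matrix, follows directly
from the first by the Jacobian criterion.
\end{abstract}

\section{Introduction}

Let $X=(x_{ij})$ be an $a\times b$ matrix of indeterminates over a
field $\kk$. The permanents of its $h\times h$ submatrices generate an
ideal $I_h(a,b)\subset\kk[X]$. We denote by $V_h(a,b)$ the affine
variety, usually reducible, that this ideal defines over an algebraic
closure of $\kk$. The permanent of the empty matrix is one.

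Laubenbacher and Swanson found a primary decomposition of $I_2(a,b)$
\cite{LS}. Boralevi, Carlini, Micha\l ek, and Ventura computed the
dimension for maximal permanents of order at most five in
characteristic zero, and conjectured that $V_k(k,k+1)$ is always a
complete intersection \cite[Theorem~3.18 and Conjecture~3.4]{BCMV}.
Xie then settled the dimension problem in all sizes. The three
statements below are Theorem~1.1, Corollary~1.2, and Theorem~1.3 of
\cite{Xie}; our contribution is a simpler proof.

\begin{theorem}[Xie]\label{thm:dimension}
Suppose that $\operatorname{char}\kk\neq2$, that
$1\leq h\leq\min(a,b)$, and that $h<\max(a,b)$. Then
\[
 \dim\kk[X]/I_h(a,b)=\max(a,b)(h-1).
\]
In other words, $I_h(a,b)$ has height
$\max(a,b)\bigl(\min(a,b)-h+1\bigr)$.
\end{theorem}

The square case with $h=n-1$ describes the singularities of the
$n\times n$ permanent $\per_n$.

\begin{corollary}[Xie]\label{cor:critical}
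If $\operatorname{char}\kk\neq2$ and $n\geq2$, then the critical locus
$\Crit(\per_n)$ and the singular locus of $\{\per_n=0\}$ both have
codimension $2n$ in $\A^{n^2}$.
\end{corollary}

That case also turns out to control the scheme structure in the
conjecture of \cite{BCMV}.

\begin{theorem}[Xie]\label{thm:radical}
If $\operatorname{char}\kk\neq2$ and $k\geq1$, then $I_k(k,k+1)$ is a
complete intersection of height $k+1$, and it generates a radical ideal
over every extension field of $\kk$.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:dimension} that we know is
the one in \cite{Xie}. It chooses a nonzero pivot entry and derives a
family of relations that are cubic in the \emph{border}, that is, in
the other entries of the pivot row and column. A degeneration to
highest-degree parts gives an auxiliary variety. This is projected to a
smaller permanental variety, and the fibers are bounded by a second
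degeneration. Reducedness is obtained there by another induction,
together with a lemma that lifts radicality from highest-degree parts.

We stay inside the original variety. Each component of a pivot chart
contains a matrix with zero border, and such matrices are covered by
the inductive hypothesis. It is therefore enough to count how many
border entries must be set to zero before the others vanish as well.
This replaces both degenerations and the projection. The general cubic
relations also become unnecessary, because we expand permanents only
after most of their terms have been set to zero.
Theorem~\ref{thm:radical} then needs no induction at all.

Several ingredients come from earlier work. The pivot, the case
distinction according to the permanents of order $h-2$, and the
resulting numerical bounds are taken from \cite[Section~3]{Xie}.
Lemma~\ref{lem:border}, which we prove directly, combines a special case
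of the identity in \cite[Lemma~2.1]{Xie} with the support count in
\cite[Lemma~2.3]{Xie}; for $2\times2$ permanents that identity goes back
at least to \cite[Lemma~2.1]{LS}. Linear sections and scaling actions
were applied to permanental varieties in \cite{BCMV}. The passage from
equations $g_j$ to the single polynomial $\sum_jy_jg_j$, used for
reducedness, is the classical Cayley trick; see \cite{GKZ}.

Section~\ref{sec:border} contains the lemma, and
Section~\ref{sec:dimension} proves Theorem~\ref{thm:dimension}.
Theorem~\ref{thm:radical} is deduced in Section~\ref{sec:radical}.
Section~\ref{sec:consequences} treats the critical locus and locates
the use of each hypothesis.

\section{An elementary lemma on the border}\label{sec:border}

Write a square matrix of order $n=m+1$ as
\begin{equation}\label{eq:block}
 X=\begin{pmatrix}Y&u\\ v^{\mathsf T}&x\end{pmatrix},
\end{equation}
where $Y$ has size $m\times m$. The pivot is $x$, and the border
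consists of the $2m$ entries of $u$ and $v$. The submatrix of $Y$ on
rows $R$ and columns $T$ is denoted by $Y[R,T]$.

\begin{lemma}[Sparse border]\label{lem:border}
Let $0\leq r\leq m-2$. Let $X$ be a matrix \eqref{eq:block} over a field
in which $2\neq0$, and suppose that all its permanents of order $r+2$
vanish. Assume that $R,T\subset\{1,\ldots,m\}$ are sets of size $r$
with
\[
 c=\per Y[R,T]\neq0,\qquad
 u_i=0\quad(i\in R),\qquad v_j=0\quad(j\in T).
\]
Then at most $m-r$ border entries are nonzero.
\end{lemma}

\begin{proof}
Take $i\notin R$ and distinct $j,\ell\notin T$ in $\{1,\ldots,m\}$. Put
\[
 p=\per Y[R\cup\{i\},T\cup\{j\}],\qquad
 q=\per Y[R\cup\{i\},T\cup\{\ell\}].
\]
Consider the three permanents of $X$ with rows $R\cup\{i,n\}$ and with
columns $T\cup\{j,n\}$, $T\cup\{\ell,n\}$, and $T\cup\{j,\ell\}$.
Expand each along its last row. Since $v$ vanishes on $T$ and $u$
vanishes on $R$, we obtain
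\[
 xp+c\,u_iv_j=0,\qquad xq+c\,u_iv_\ell=0,\qquad v_\ell p+v_jq=0.
\]
Multiply these equations by $v_\ell$, $v_j$, and $-x$, respectively,
and add them. The result is
\begin{equation}\label{eq:monomial}
 2c\,u_iv_jv_\ell=0.
\end{equation}
Hence $v$ has at most one nonzero entry if $u\neq0$. By transposition,
$u$ has at most one nonzero entry if $v\neq0$. When both vectors are
nonzero, the border thus has exactly two nonzero entries, and
$2\leq m-r$. When one vector is zero, the other has at most $m-r$
nonzero entries by hypothesis.
\end{proof}

\section{The dimension count}\label{sec:dimension}

Extension of the ground field preserves the dimension of a finitely
generated algebra, so we may assume that $\kk$ is algebraically closed.
We use Krull's principal ideal theorem in its geometric form
\cite[Theorem~10.2 and Corollary~13.4]{Eisenbud}: if $Z$ is an
irreducible affine variety, and $Z'$ is an irreducible component of a
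nonempty subset of $Z$ defined by the vanishing of $e$ regular
functions, then
\begin{equation}\label{eq:krull}
 \dim Z\leq e+\dim Z'.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}: the upper bound for
square matrices]
We show by induction on $h$ that
\begin{equation}\label{eq:square}
 \dim V_h(n,n)\leq n(h-1)\qquad\text{for all }n>h.
\end{equation}
For $h=1$ the variety is the origin. Let $h\geq2$, and put $r=h-2$ and
$m=n-1$, so that $r\leq m-2$. Away from the origin, $V_h(n,n)$ is
covered by the open sets $x_{ij}\neq0$. Permuting rows and columns
identifies each of them with the affine variety
\[
 U=\{X\in V_h(n,n):x\neq0\},
\]
in the notation \eqref{eq:block}. Let $Z$ be an irreducible component
of $U$. We must prove that $\dim Z\leq(m+1)(r+1)$. Set
\[
 Z_0=Z\cap\{u=v=0\}.
\]

This set is nonempty. Indeed, multiplying the first $m$ rows and the
first $m$ columns by $t$ defines a morphism
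\[
 Z\times\A^1\longrightarrow U,\qquad
 \bigl((Y,u,v,x),t\bigr)\longmapsto(t^2Y,tu,tv,x).
\]
Its image is irreducible and contains the component $Z$, so it equals
$Z$. Taking $t=0$ gives a point of $Z_0$.

On $Z_0$, the permanents of order $h$ through the pivot are $x$ times
the permanents of order $r+1$ of $Y$. Thus $Y\in V_{r+1}(m,m)$ there,
and the inductive hypothesis gives
\begin{equation}\label{eq:Z0}
 \dim Z_0\leq mr+1,
\end{equation}
where the added one accounts for $x$.

\smallskip
\emph{Case 1: all permanents of order $r$ of $Y$ vanish on $Z_0$.}
Then $r\geq1$ and $Y\in V_r(m,m)$ on $Z_0$, so induction gives the
better bound $\dim Z_0\leq m(r-1)+1$. Applying \eqref{eq:krull} to all
$2m$ border entries, we get
\[
 \dim Z\leq2m+m(r-1)+1=m(r+1)+1\leq(m+1)(r+1).
\]

\emph{Case 2: some permanent $c=\per Y[R,T]$ of order $r$ is nonzero at
a point $P\in Z_0$.}
Impose on $Z$ the $2r$ equations $u_i=0$ for $i\in R$ and $v_j=0$ for
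$j\in T$. They hold at $P$; let $Z'$ be an irreducible component of
their zero set that contains $P$. Since $c(P)\neq0$,
Lemma~\ref{lem:border} applies to the matrix of coordinate functions
over the function field of $Z'$. Hence all but at most $m-r$ border
entries vanish identically on $Z'$. The remaining ones cut out
$Z'\cap Z_0$, which contains $P$. Using \eqref{eq:krull} twice, and then
\eqref{eq:Z0}, we get
\[
 \dim Z\leq2r+\dim Z'\leq2r+(m-r)+(mr+1)=(m+1)(r+1).
\]
Both cases give the required bound, so \eqref{eq:square} holds.
\end{proof}

\begin{proof}[Arbitrary shapes and the lower bound]
We may assume that $a\leq b$, and then $h<b$. The variety $V_h(a,b)$
contains every matrix that is zero outside its first $h-1$ rows. It is
also isomorphic to the closed subset of $V_h(b,b)$ on which the last
$b-a$ rows vanish. By \eqref{eq:square},
\[
 b(h-1)\leq\dim V_h(a,b)\leq\dim V_h(b,b)\leq b(h-1).
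\]
Subtracting this dimension from $ab$ gives the height.
\end{proof}

\section{Reducedness from the dimension theorem}\label{sec:radical}

Two textbook results about an ideal $I=(g_1,\ldots,g_n)$ of height $n$
in a polynomial ring over an algebraically closed field are needed.
By the unmixedness theorem, every associated prime of $I$ has height
$n$ \cite[Corollary~18.14]{Eisenbud}. By the Jacobian criterion, the
scheme defined by $I$ is regular, and hence reduced, wherever the
Jacobian matrix of the $g_j$ has rank $n$
\cite[Theorem~16.19]{Eisenbud}. Together they show that $I$ is radical
if this rank is attained on every irreducible component of $V(I)$.

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
The quotient ring over any extension of $\kk$ embeds in the quotient
ring over the algebraic closure of that extension. We may therefore
assume that $\kk$ is algebraically closed. Put $n=k+1$, and let $g_j$ be
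the permanent of the generic $k\times n$ matrix $X$ with column $j$
deleted. By Theorem~\ref{thm:dimension}, the ideal
$I_k(k,n)=(g_1,\ldots,g_n)$ has height $n$. It is thus a complete
intersection, and each component $Z$ of $V_k(k,n)$ has dimension
$n(k-1)$.

Let $J(X)$ be the Jacobian matrix, whose $j$th row is the gradient of
$g_j$. Append a row $y=(y_1,\ldots,y_n)$ to $X$. The resulting square
matrix has permanent $\sum_jy_jg_j(X)$, and the partial derivatives of
this polynomial are exactly its subpermanents of order $k$. Therefore
\begin{equation}\label{eq:cayley}
 V_k(n,n)=\{(X,y):X\in V_k(k,n),\ yJ(X)=0\}.
\end{equation}

Suppose that $J$ has rank less than $n$ everywhere on $Z$. Its rows are
then dependent over the function field of $Z$. Clearing denominators
gives a nonzero row vector $\eta$ of regular functions on $Z$ with
$\eta J=0$. By \eqref{eq:cayley}, the map $(X,t)\mapsto(X,t\eta(X))$ is
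an injective morphism
\[
 \{X\in Z:\eta(X)\neq0\}\times\A^1\longrightarrow V_k(n,n).
\]
Its source has dimension $n(k-1)+1$, whereas its target has dimension
$n(k-1)$ by Theorem~\ref{thm:dimension}. This is impossible. Hence $J$
attains rank $n$ on every component, and the ideal is radical.
\end{proof}

\section{Consequences and hypotheses}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
The first derivatives of $\per_n$ are its subpermanents of order $n-1$,
so $\Crit(\per_n)=V_{n-1}(n,n)$. By Theorem~\ref{thm:dimension} its
codimension is $n^2-n(n-2)=2n$. A row expansion shows that $\per_n$
vanishes on this set, which consequently coincides with the singular
locus of the hypersurface.
\end{proof}

The Hilbert series of $\kk[X]/I_k(k,k+1)$ and the strength of $\per_n$
are derived in \cite[Section~6]{Xie} from Theorem~\ref{thm:radical} and
Corollary~\ref{cor:critical}. Those derivations apply without change.

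\begin{remark}[Use of the hypotheses]
In the upper bound for square matrices, both restrictions are needed
for Lemma~\ref{lem:border}. The assumption on the characteristic allows
us to cancel the factor two in \eqref{eq:monomial}. The assumption
$h<n$ is the inequality $2\leq m-r$ at the end of the same proof, and it
is inherited by the smaller cases in the induction. Neither can be
dropped. In characteristic two, $V_h(n,n)$ is the determinantal variety
of dimension $(h-1)(2n-h+1)$, and for $h=n$ it is a hypersurface in
every characteristic.
\end{remark}

\end{document}
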